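\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\tk}{\mathcal{T}_{q+1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lip}{\mathrm{Lip}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Growth of cocycles on groups acting on trees, without boundary transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gournay and Jolissaint gave an optimal bound, of order $\sqrt n$, for the cocycles of a group acting transitively on the vertices and on the boundary of a regular tree. We show that a vertex-transitive group satisfies their inequality on average over spheres if and only if it is unimodular, and pointwise if and only if it is transitive on the boundary. The order $\sqrt n$ survives in much greater generality. For a class of groups containing theirs and all cocompact groups with Property $(P_k)$, every cocycle is $O(\sqrt n)$ unless an open subgroup maps onto $\Z$, in which case some cocycle grows linearly. Along cyclic subgroups, such an alternative holds for every closed cocompact group. The uniform alternative fails in general: for each $\beta<1$ we construct a group whose cocycles are all sublinear, while one of them grows at least like $n^\beta$.
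\end{abstract}

\section{Introduction}

A group acting on a tree also acts by affine isometries on a Hilbert space, by means of the Haagerup cocycle. The displacement in the Hilbert space is the square root of the displacement in the tree. Whether other cocycles can grow faster depends on the group: on a free group, a homomorphism to $\Z$ grows linearly. General results give square-root bounds for the slowest direction in a non-amenable group \cite{CTV}, or on average along a random walk \cite{NP,LP}, and a sublinear bound for mixing representations of finitely generated groups \cite{Th}. We are interested in bounds which hold for all representations and in all directions. Our model is the following theorem; see also \cite{Du} for the Busemann cocycle. For $q\geq2$, let $\tk$ be the $(q+1)$-regular tree and set
$$
\Phi(n)=\frac{q+1}{q-1}\,n-\frac{2q}{(q-1)^2}\,(1-q^{-n}).
$$
A map $F$ from the vertex set $V$ to a Hilbert space $\Hi$ is \textbf{equivariant} if it intertwines the action on $V$ with an affine isometric action. It is \textbf{harmonic} if $\La F=0$, where $\La F(x)$ is the average of $F(y)-F(x)$ over the neighbours $y$ of $x$. We write $\Lip(F)$ for its Lipschitz constant.

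\begin{Thm}[\cite{GJ}, Theorem 1.2]\label{GJ}
If a closed subgroup $G$ of $\Aut(\tk)$ is transitive on $V$ and on $\partial\tk$, then every equivariant map satisfies
\begin{equation}\label{pointwise}
\|F(x)-F(y)\|^2\leq \Phi(d(x,y))\,\Lip(F)^2\qquad(x,y\in V).
\end{equation}
Equality holds for harmonic maps, and non-constant harmonic ones exist.
\end{Thm}

The purpose of this paper is to remove the hypothesis on the boundary. We first find the exact range of the inequality. Fix $x_0\in V$, and let $\varphi_F(n)$ be the average of $\|F(x)-F(x_0)\|^2$ over the sphere of radius $n$ about $x_0$.

\begin{Thm}\label{sharp}
Let $G$ be a closed subgroup of $\Aut(\tk)$ which is transitive on $V$.
\begin{enumerate}
\item If $G$ is unimodular, then for every equivariant map $F$ and every $n\geq2$,
$$
\varphi_F(n)\leq\Phi(n)\varphi_F(1)-\frac{2(q+1)}{q}\|\La F(x_0)\|^2 .
$$
Moreover, $\varphi_F(n)=\Phi(n)\varphi_F(1)$ if and only if $F$ is harmonic.
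\item If $G$ is not unimodular, some equivariant map has $\varphi_F(n)\geq\Phi(n)^2$ for all $n$.
\item Inequality \eqref{pointwise} holds for all equivariant maps if and only if $G$ is transitive on $\partial\tk$.
\end{enumerate}
\end{Thm}

Claim (i) contains the inequality of Theorem \ref{GJ} and its equality case. Its closest relatives are the bound of Haagerup and Knudby for radial functions on free groups \cite{HK} and the Poincar\'e inequality of Linial, Magen and Naor for finite graphs of large girth \cite{LMN}. We use the same polynomials as they do.

By Claim (iii), the exact constant cannot be kept pointwise, and the real question is the order of growth. From now on, $\T=(V,E)$ is any infinite locally finite tree and $G$ is a closed subgroup of $\Aut(\T)$ which is \textbf{cocompact}, that is, has finitely many orbits on $V$. Set
$$
\rho_G(n)=\sup\{\|F(x)-F(y)\| \ :\ F\text{ equivariant},\ \Lip(F)\leq1,\ d(x,y)\leq n\},
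$$
so that $\sqrt n\leq\rho_G(n)\leq n$. Recall that $G$ has \textbf{Property $(P_k)$} if it contains every automorphism which agrees on each ball of radius $k$ with some element of $G$ \cite{BEW}. The case $k=1$ is Tits' independence property, and every closed group is a decreasing intersection of groups with such a property. In \S\ref{chains} we define a class of \textbf{uniformly tidy} groups, which contains all groups with some Property $(P_k)$ and all groups of Theorem \ref{GJ}. Here is our main result. Homomorphisms are always assumed to be continuous.

\begin{Thm}\label{main}
Let $G$ be a closed cocompact subgroup of $\Aut(\T)$.
\begin{enumerate}
\item Let $g\in G$. If some open subgroup containing $g$ has a homomorphism to $\Z$ which does not vanish at $g$, then some cocycle of $G$ satisfies $\|b(g^n)\|\geq n$ for all $n$. Otherwise, every cocycle satisfies $\|b(g^n)\|=O(\sqrt n)$.
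\item Suppose that $G$ is uniformly tidy. If some open subgroup maps onto $\Z$, then $\rho_G(n)\asymp n$. Otherwise, $\rho_G(n)\asymp\sqrt n$.
\end{enumerate}
\end{Thm}

For the universal groups $U(L)$ of Burger and Mozes \cite{BM}, the criterion can be read on the local action $L\leq\mathrm{Sym}(q+1)$.

\begin{Cor}\label{BM}
If any two points $a,b$ lie in the same orbit of the group $\langle L_a,L_b\rangle$ generated by their stabilisers, then $\rho_{U(L)}(n)\asymp\sqrt n$. Otherwise, $\rho_{U(L)}(n)\asymp n$.
\end{Cor}

The first case includes every primitive non-regular $L$, whereas Theorem \ref{GJ} applies only when $L$ is $2$-transitive.

In view of Claim (i), one would expect Theorem \ref{main}.(ii) to hold for all closed cocompact groups. This is false: both the criterion and the alternative fail.

\begin{Thm}\label{example}
For every $0<\beta<1$, there are a prime $p$ and a closed edge-transitive subgroup $G$ of $\Aut(\T_p)$ such that
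$$
\rho_G(n)\geq(n/2)^\beta\qquad\text{and}\qquad\rho_G(n)=o(n).
$$
No open subgroup of $G$ maps onto $\Z$, and every cocycle is $O(\sqrt n)$ along each cyclic subgroup.
\end{Thm}

We do not know whether the absence of open subgroups mapping onto $\Z$ always implies $\rho_G(n)=o(n)$.

Section 2 explains how open subgroups produce cocycles of linear growth. Theorem \ref{sharp} is proved in Section 3. Section 4 contains the proofs of Theorem \ref{main} and Corollary \ref{BM}. In Section 5, we build the groups of Theorem \ref{example} from paperfolding sequences.

\section{Cocycles and open subgroups}

\subsection{Definitions}

We regard all Hilbert spaces as real, and refer to Chapter 2 of \cite{BHV} for the following facts. A continuous affine isometric action has the form $\alpha(g)v=\pi(g)v+b(g)$, where $\pi$ is an orthogonal representation and $b$ is a \textbf{cocycle}. Vertex stabilisers $G_x$ are compact, so they have fixed points. Hence there is a map $F:V\to\Hi$ with $F(gx)=\alpha(g)F(x)$. It is Lipschitz by cocompactness, and $b(g)-F(gx_0)$ is bounded. Conversely, a map $F$ for which $\|F(x)-F(y)\|$ is $G$-invariant is equivariant for an action on the closed affine span of its image. We may therefore work with equivariant maps, and $\pi$ always denotes the linear part.

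An \textbf{arc} is an oriented geodesic path $\sigma=(x_0,\dots,x_n)=[x_0,x_n]$, and $\bar\sigma$ is its reverse. We write $B(x,r)$ for a ball and $G_A$ for the pointwise stabiliser of a set $A$. For Bass--Serre theory, see \cite{Se}.

\subsection{Cocycles of linear growth}

\begin{Lem}\label{linear}
Let $O$ be an open subgroup of $G$, and let $\chi:O\to\Z$ be a homomorphism with $\chi(g)\neq0$. Then there is an equivariant map $F$ with $F(x_0)=0$ and $\|F(g^nx_0)\|\geq n$ for all $n$. In particular, $\rho_G(n)\asymp n$.
\end{Lem}

\begin{proof}
We may replace $O$ by $\langle g,O_{x_0}\rangle$. Then $S=O\cdot[x_0,gx_0]$ is a subtree with finitely many $O$-orbits of edges. Since $\chi$ vanishes on compact subgroups, there is a function $f$ on the vertices of $S$ with $f(hx)=f(x)+\chi(h)$ for $h\in O$. Extend it to $V$ by composing with the nearest-point projection onto $S$, and define a function $F(x)$ on $G/O$ by
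$$
F(x)(tO)=f(t^{-1}x)-f(t^{-1}x_0).
$$
For an edge $e$, the set of $t$ with $t^{-1}e\subset S$ is a finite union of double cosets $G_etO$. Each of them contains finitely many cosets of $O$, because $G_e$ is compact and $O$ is open. Thus $F(x)$ is finitely supported. If $\pi$ is the quasi-regular representation on $\ell^2(G/O)$, then $F(hx)=\pi(h)F(x)+F(hx_0)$ for all $h\in G$. Finally, $F(g^nx_0)(O)=n\chi(g)$.
\end{proof}

Such subgroups will come from the next lemma, an instance of the covering theory of Bass \cite{Ba}.

\begin{Lem}\label{circle}
Let $(y_0,\dots,y_{m+1})$ be an arc, $m\geq1$, and let $h\in G$ map $(y_0,y_1)$ to $(y_m,y_{m+1})$. For $1\leq i\leq m$, let $H_i$ be an open subgroup of $G_{y_i}$, and set $H_{m+1}=hH_1h^{-1}$. Suppose that
$$
H_i\cap G_{y_{i+1}}=H_{i+1}\cap G_{y_i}\quad\text{and}\quad y_{i+1}\notin H_iy_{i-1}\qquad(1\leq i\leq m).
$$
Then the open subgroup $O=\langle h,H_1,\dots,H_m\rangle$ maps onto $\Z$.
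\end{Lem}

\begin{proof}
Form a circle of groups with vertex groups $H_1,\dots,H_m$ and edge groups $H_i\cap G_{y_{i+1}}$, the last edge being attached to $H_1$ through conjugation by $h$. Its fundamental group $\Pi$ maps onto $O$, and its Bass--Serre tree maps equivariantly to $\T$. On the edges at the $i$-th vertex, this map is
$$
H_i/(H_i\cap G_{y_{i-1}})\ \sqcup\ H_i/(H_i\cap G_{y_{i+1}})\longrightarrow H_iy_{i-1}\cup H_iy_{i+1},
$$
which is injective. A locally injective map of trees is injective. So the kernel of $\Pi\to O$ lies in the vertex group $H_1$, and is trivial. The homomorphism from $O\cong\Pi$ onto the fundamental group of the circle vanishes on $H_1$, hence is continuous.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

Let $M_n$ be the operator of averaging over spheres of radius $n$, so that $\La=M_1-1$. We have $M_n=\phi_n(M_1)$, where
$$
\phi_0=1,\qquad\phi_1=t,\qquad q\phi_{n+1}=(q+1)t\phi_n-\phi_{n-1}.
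$$
Since $\phi_n(1)=1$, we can write $\phi_n-1=(t-1)\theta_n$ for a polynomial $\theta_n$, and
\begin{equation}\label{theta}
M_n-1=\theta_n(M_1)\La .
\end{equation}
Both $\Phi(n)$ and $\theta_n(1)=\phi_n'(1)$ start with $0,1$ and solve
\begin{equation}\label{rec}
q\,u(n+1)-(q+1)u(n)+u(n-1)=q+1,
\end{equation}
so they are equal. We also recall that, for a left Haar measure $\mu$,
\begin{equation}\label{haar}
|G_xy|/|G_yx|=\mu(G_x)/\mu(G_y).
\end{equation}

\subsection{Proof of Claim (i)}

Write $\varphi=\varphi_F$ and $u(x)=\|F(x)-F(x_0)\|^2$. As in \cite{GJ}, expanding the square and using vertex transitivity gives
$$
\La u(x)=\varphi(1)+2\langle\La F(x),F(x)-F(x_0)\rangle .
$$
Let $R(n)$ be the average of the last inner product over the sphere of radius $n$ about $x_0$. Averaging, we get for $n\geq1$
$$
q\varphi(n+1)-(q+1)\varphi(n)+\varphi(n-1)=(q+1)\big(\varphi(1)+2R(n)\big).
$$
The following replaces the negativity lemma of \cite{GJ}, due to Valette, whose proof relies on a Gelfand pair.

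\begin{Lem}\label{neg}
If $G$ is unimodular, then $R(n)\leq0$ for all $n$, and $R(1)=-\|\La F(x_0)\|^2$.
\end{Lem}

Assume this for the moment, and set $\Delta(n)=\Phi(n)\varphi(1)-\varphi(n)$. Then $\Delta(0)=\Delta(1)=0$ and, by \eqref{rec},
$$
q\big(\Delta(n+1)-\Delta(n)\big)=\Delta(n)-\Delta(n-1)-2(q+1)R(n).
$$
So $\Delta$ is non-decreasing, and $\Delta(2)=\frac{2(q+1)}q\|\La F(x_0)\|^2$. If $F$ is harmonic, then $R=0$ and $\Delta=0$. Since $\La F(gx_0)=\pi(g)\La F(x_0)$, the claim follows. \hfill$\square$

\subsection{Proof of Lemma \ref{neg}}

By \eqref{haar} and unimodularity, $|G_xy|=|G_yx|$. This gives the mass transport principle: for a $G$-invariant function $k$ on $V\times V$, the functions $k(x_0,\cdot)$ and $k(\cdot,x_0)$ have the same sum over each sphere about $x_0$.

The maps $h:V\to\Hi$ with $h(gx)=\pi(g)h(x)$ form a Hilbert space for the inner product $(h,h')=\langle h(x_0),h'(x_0)\rangle$. On this space $M_1$ is a contraction, and it is self-adjoint by mass transport. The map $h=\La F$ belongs to this space. By mass transport and \eqref{theta},
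$$
R(n)=\langle h(x_0),F(x_0)-M_nF(x_0)\rangle=-\big(h,\theta_n(M_1)h\big).
$$
As $\theta_1=1$, it remains to check that $\theta_n\geq0$ on $[-1,1]$, which follows from $|\phi_n|\leq1$. For the latter, set $E_n=\phi_n^2-2t\phi_n\phi_{n-1}+\phi_{n-1}^2$. Then
$$
E_n=(1-t^2)\phi_n^2+(t\phi_n-\phi_{n-1})^2,\qquad E_{n+1}=(1-t^2)\phi_n^2+q^{-2}(t\phi_n-\phi_{n-1})^2 .
$$
Hence $(1-t^2)\phi_n^2\leq E_n\leq E_1=1-t^2$. \hfill$\square$

\subsection{Proof of Claims (ii) and (iii)}

Suppose that $G$ is not unimodular. The function $F(x)=\log\mu(G_x)$ is non-constant, and equivariant for an action on $\R$ by translations. For an orbit $\omega$ of oriented edges, let $n_\omega$ be the number of its edges leaving a given vertex. By \eqref{haar}, $\La F$ is the constant
$$
a=\frac1{q+1}\sum_\omega n_\omega\log\frac{n_{\bar\omega}}{n_\omega}
=\frac1{2(q+1)}\sum_\omega(n_\omega-n_{\bar\omega})\log\frac{n_{\bar\omega}}{n_\omega}<0 .
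$$
By \eqref{theta}, $M_nF-F=a\Phi(n)$. So $F/a$ satisfies Claim (ii), by Cauchy--Schwarz.

We turn to Claim (iii). If $G$ is transitive on the boundary, then $G_{x_0}$ is transitive on spheres (Proposition 10.1 in Chapter I of \cite{FTN}). So $G$ is unimodular by \eqref{haar}, and \eqref{pointwise} follows from Claim (i).

Conversely, assume \eqref{pointwise}. By Lemma \ref{linear}, the subgroup preserving the bipartition does not map onto $\Z$. Its quotient graph, which has two vertices, is therefore a single edge. Hence $G$ is transitive on oriented edges, and unimodular. By Claim (i), a harmonic equivariant map attains the bound \eqref{pointwise} on average, and therefore everywhere. By polarisation, for such a map and an arc $\sigma=(y_0,\dots,y_k)$, the number
$$
c(\sigma)=\langle F(y_1)-F(y_0),F(y_k)-F(y_{k-1})\rangle
$$
depends only on $k$.

Suppose that $G$ is not transitive on the boundary. By compactness of $G_{x_0}$, there is a least $n\geq2$ such that $G$ is not transitive on arcs of length $n$. Let $\Omega$ be one orbit of such arcs. Each arc of length $n-1$ has the same number $a\geq 1$ of forward extensions in $\Omega$ and, by mass transport, also $a$ backward extensions. Give an arc $\sigma$ of length $k\geq n-1$ the weight $\nu(\sigma)=a^{-k}$ if all its subarcs of length $n$ are in $\Omega$, and the weight $0$ otherwise. These weights are additive under extension at either end. They thus define an invariant Radon measure $\nu$ on the space of oriented lines, in which the set $Z_\sigma$ of lines containing $\sigma$ has mass $\nu(\sigma)$. Define $F:V\to L^2(\nu)$ by
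$$
F(y)-F(x)=1_{Z_{(x,y)}}-1_{Z_{(y,x)}}\qquad(x,y\text{ adjacent}).
$$
This map is equivariant. It is harmonic, since a line through $x$ enters once and leaves once. For arcs of length at least $n$, we have $c(\sigma)=\nu(\sigma)+\nu(\bar\sigma)$, which is positive for some arc of each such length. Now let $\tau\notin\Omega$ have length $n$. By transitivity on oriented edges, some arc $\sigma$ contains both $\tau$ and a translate of $\bar\tau$. Then $c(\sigma)=0$, a contradiction. \hfill$\square$

\section{Proof of Theorem \ref{main}}

\subsection{Tidy chains}\label{chains}

A \textbf{chain} consists of vertices $x_0,\dots,x_n$ and compact open subgroups $U_1,\dots,U_n$ of $G$, such that $U_i$ fixes $x_{i-1}$ and $x_i$. Borrowing from Willis \cite{Wi}, we call it \textbf{tidy} if, for all $i$,
$$
U_i=A_iB_i,\qquad\text{where } A_i=\bigcap_{j\leq i}U_j\text{ and }B_i=\bigcap_{j\geq i}U_j .
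$$
For $r\geq1$, the chain is \textbf{$r$-thick} if $(x_0,\dots,x_n)$ is an arc and each $U_i$ contains $G_{B(x_{i-1},r)}$ and $G_{B(x_i,r)}$. The group $G$ is \textbf{uniformly tidy} if, for some $r$, every arc carries an $r$-thick tidy chain.

\begin{Lem}\label{class}
The group $G$ is uniformly tidy if it has Property $(P_k)$, or if each $G_x$ is transitive on the spheres about $x$.
\end{Lem}

\begin{proof}
In the first case, let $U_i$ be the pointwise stabiliser of $B(x_{i-1},k)\cap B(x_i,k)$. The edge $[x_{i-1},x_i]$ separates two half-trees. Write $u\in U_i$ as a product of two automorphisms, each equal to $u$ on one half-tree and to the identity on the other. On any ball of radius $k$, each factor agrees with $u$ or with the identity, so it lies in $G$. One factor is in $A_i$ and the other is in $B_i$.

In the second case, let $U_i=G_{[x_{i-1},x_i]}$. Given $u\in U_i$, choose $a\in G_{x_0}$ with $ax_n=ux_n$. Then $a\in A_i$ and $a^{-1}u\in B_i$.
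\end{proof}

To a chain and a number $R$ we associate a graph $\Gr_R$. Its vertices are the pairs $(i,y)$ with $1\leq i\leq n$ and $y\in B(x_i,R)$; we call $i$ the \textbf{layer}. We join $(i,y)$ to $(i,uy)$ for $u\in U_i$, and to $(i+1,y)$ when this is a vertex. An \textbf{$R$-crossing} is a path in $\Gr_R$ from layer $1$ to layer $n$. Thus a crossing uses the groups $U_i$ to carry a point along the chain. Let $N_R$ be the largest cardinality of a ball of radius $R$ in $\T$.

The next estimate is an analogue of the forward and backward martingale decomposition used for Markov type in \cite{NPSS}.

\begin{Prop}\label{estimate}
If a tidy chain has an $R$-crossing, then every equivariant map with $\Lip(F)\leq1$ satisfies
$$
\|F(x_n)-F(x_1)\|\leq2R\,(1+N_R\sqrt n).
$$
\end{Prop}

\begin{proof}
Let $P_i$, $a_i$, $b_i$ be the orthogonal projections onto the vectors fixed by $\pi(U_i)$, $\pi(A_i)$, $\pi(B_i)$. When a compact group is the product of two closed subgroups, its Haar measure is the convolution of theirs, in either order. So $P_i=a_ib_i=b_ia_i$. Since $B_i\subset U_{i+1}$, we also have $U_i\cap U_{i+1}=A_{i+1}B_i$, so $a_{i+1}$ commutes with $b_i$. Therefore
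$$
P_{i+1}-P_i=(b_{i+1}-b_i)a_{i+1}+(a_{i+1}-a_i)b_i .
$$
The sequences of projections $(a_i)$ and $(b_i)$ are monotone, so the successive differences of each have mutually orthogonal ranges. Hence, for all vectors $w_i$,
\begin{equation}\label{square}
\Big\|\sum_{i<n}(P_{i+1}-P_i)w_i\Big\|\leq2\Big(\sum_{i<n}\|w_i\|^2\Big)^{1/2}.
\end{equation}
For a vertex $(i,y)$ of $\Gr_R$, let $\Psi(i,y)$ be the average of $F$ over the orbit $U_iy$. It is within $R$ of $F(x_i)$, and it does not change along edges inside a layer. Both $U_i$ and $U_{i+1}$ fix $x_i$, so
$$
\Psi(i+1,y)-\Psi(i,y)=(P_{i+1}-P_i)\big(F(y)-F(x_i)\big).
$$
Take a crossing which is a simple path, from $(1,y)$ to $(n,y')$. It uses at most $N_R$ edges between two consecutive layers. Summing along it gives $\Psi(n,y')-\Psi(1,y)=\sum_i(P_{i+1}-P_i)w_i$ with $\|w_i\|\leq RN_R$. We conclude by \eqref{square}.
\end{proof}

\subsection{Proof of Claims (i) and (ii)}

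In both claims, the linear case is Lemma \ref{linear}.

For the other case of Claim (i), set $x_i=g^ix_0$. By Lemma 1 of \cite{Wi}, every compact open subgroup contains a compact open subgroup $U$ such that $U=U_+U_-$, where $U_\pm=\bigcap_{i\geq0}g^{\pm i}Ug^{\mp i}$. Choose such a $U$ fixing $x_{-1}$ and $x_0$, and set $U_i=g^iUg^{-i}$. Every finite portion of this bi-infinite chain is tidy.

The group $N=\langle U_i:i\in\Z\rangle$ is open and normal in $N\langle g\rangle$, with quotient generated by $g$. By assumption this quotient is finite, so $g^m\in N$ for some $m\geq1$. Writing $g^m$ as a product of elements of the $U_i$, we obtain, for some $R$, a path from $(0,x_0)$ to $(m,x_m)$ in the graph $\Gr_R$ of the bi-infinite chain. The map $(i,y)\mapsto(i+m,g^my)$ is an automorphism of this graph. The translates of our path form a bi-infinite path, which contains an $R$-crossing of every finite portion. Proposition \ref{estimate} gives Claim (i).

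For Claim (ii), we need crossings without periodicity.

\begin{Lem}\label{crossing}
Suppose that no open subgroup of $G$ maps onto $\Z$. For every $r$, there is $R$ such that every $r$-thick chain has an $R$-crossing.
\end{Lem}

We prove this in the next subsection. Together with Proposition \ref{estimate}, it gives $\rho_G(n)=O(\sqrt n)$ when $G$ is uniformly tidy. The Haagerup cocycle gives the lower bound. \hfill$\square$

\subsection{Proof of Lemma \ref{crossing}}

All chains in this subsection are $r$-thick. We denote a chain by its interval of indices $I$, so that subintervals are again chains, and we set $O(I)=\langle U_i:i\in I\rangle$.

\begin{Lem}\label{finite}
Under the hypothesis of Lemma \ref{crossing}, there is $D=D(G,r)$ such that:
\begin{enumerate}
\item for every chain and all $i,j\in I$, the orbit $O(I)x_i$ meets $B(x_j,D)$;
\item for each vertex $x$, at most $D$ groups occur as $O(I)$ for a chain passing through $x$.
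\end{enumerate}
\end{Lem}

\begin{proof}
Let $O=O(I)$, and let $S$ be the union of the $O$-translates of the arc. Since $O$ is generated by elements fixing vertices of the arc, $S$ is a subtree, $O$ acts without inversion, and $O\backslash S$ is a tree (\cite{Se}, I.5.4). Moreover, $O_y\supset G_{B(y,r)}$ for every vertex $y$ of $S$.

Consider the triples $(y,y',H)$ with $y,y'$ adjacent and $G_{B(y,r)}\leq H\leq G_y$. They form a finite number $D_0$ of $G$-orbits. Suppose that $O\backslash S$ contains an arc with $D_0+1$ edges, and lift it to an arc $(y_i)$ in $S$. Some $h\in G$ maps one of the triples $(y_i,y_{i+1},O_{y_i}\cap O_{y_{i+1}})$ to a later one. Lemma \ref{circle} applies to the portion between them, with $H_i=O_{y_i}$, and this contradicts the hypothesis.

So $O\backslash S$ has diameter at most $D_0$, which gives (i). It lifts to a subtree of $S$ containing $x$, and the stabilisers $O_y$ of the vertices of this lift generate $O$. These vertices lie in $B(x,D_0)$, and $G_{B(y,r)}\leq O_y\leq G_y$. This leaves finitely many possibilities for $O$, uniformly in $x$ by cocompactness.
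\end{proof}

The rest is an induction in the manner of Simon's factorisation forests \cite{Si}. Call a family $\Fa$ of chains \textbf{good} if for every $R$ there is $R'$ with the following property: for each $I\in\Fa$, any two vertices $(i,y)$, $(j,y')$ of its graph $\Gr_R$ with $y'\in O(I)y$ are connected in its graph $\Gr_{R'}$. Chains with a single index form a good family, and a finite union of good families is good.

\medskip\noindent\textbf{Step 1.} \emph{If $\Fa$ is good, so is the family of chains which split into two consecutive intervals $I_1,I_2\in\Fa$.}

Let $m$ be the last index of $I_1$. Apply Lemma \ref{finite}.(i) and goodness in $I_1$ or $I_2$. This connects $(i,y)$ and $(j,y')$ to vertices $(m,z)$ and $(m,z')$, where $z,z'\in B(x_m,R+D+1)$ are in the same $O(I)$-orbit. As $O(I)=\langle O(I_1),O(I_2)\rangle$, there is a sequence $z=z_0,\dots,z_l=z'$ in which consecutive terms are in the same orbit of $O(I_1)$ or of $O(I_2)$. By Lemma \ref{finite}.(ii), the data $(x_m,O(I_1),O(I_2),z,z')$ fall into finitely many $G$-orbits. So the $z_t$ can be chosen within a distance of $x_m$ which depends only on $R$. Goodness now connects $(m,z_t)$ to $(m,z_{t+1})$, either inside $I_1$ or, after passing to layer $m+1$, inside $I_2$.

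\medskip\noindent\textbf{Step 2.} \emph{If $\Fa$ is good, so is the family of chains $I$ which split into any number of consecutive intervals $I_t\in\Fa$ with $O(I_t)=O(I)$ for all $t$.}

For the last index $m$ of each $I_t$, choose $z_m\in O(I)y\cap B(x_m,R+D)$, using Lemma \ref{finite}.(i). Pass from one interval to the next along the edge from $(m,z_m)$ to $(m+1,z_m)$. Inside each interval, apply goodness with radius $R+D+1$.

\medskip\noindent\textbf{Step 3.} \emph{The family of all chains is good.}

The \textbf{height} of $I$ is the largest $h$ for which there are non-empty intervals $J_1\subset\dots\subset J_h\subset I$ with $O(J_1)\subsetneq\dots\subsetneq O(J_h)$. By Lemma \ref{finite}.(ii), it is at most $D$. Let $\Fa_h$ be the family of chains of height at most $h$; the family $\Fa_0$ is empty. Suppose that $\Fa_{h-1}$ is good, and let $I\in\Fa_h$. Starting from the left, repeatedly cut off the shortest interval $I_t$ with $O(I_t)=O(I)$, for as long as this is possible. The remainder is empty or in $\Fa_{h-1}$, and so is each $I_t$ without its last index. Apply Step 1 to the $I_t$, Step 2 to their union, and Step 1 to add the remainder. This shows that $\Fa_h$ is good.

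\medskip
Finally, choose $z\in O(I)x_1\cap B(x_n,D)$. By Step 3, $(1,x_1)$ and $(n,z)$ are connected in $\Gr_R$, for some $R$ independent of the chain. \hfill$\square$

\subsection{Proof of Corollary \ref{BM}}

Colour the edges of $\tk$ so that each of $q+1$ colours appears once at each vertex. The group $G=U(L)$ consists of the automorphisms which permute the colours at each vertex by an element of $L$. It has Property $(P_1)$, and $G_x$ induces all of $L$ at $x$ \cite{BM}.

Suppose that the condition holds. On any arc, the groups $U_i=G_{[x_{i-1},x_i]}$ form a tidy chain, by the proof of Lemma \ref{class}. If the two edges at $x_i$ have colours $a$ and $b$, then $U_i$ and $U_{i+1}$ induce $L_a$ and $L_b$ at $x_i$. So $(i,x_{i-1})$ is connected in $\Gr_2$ to $(i+1,x_{i+1})$, which is adjacent to $(i+2,x_{i+1})$. Repeating this gives a $2$-crossing, and Proposition \ref{estimate} applies.

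Otherwise, choose $a,b$ in different orbits of $\langle L_a,L_b\rangle$, and an arc $(y_0,\dots,y_3)$ coloured $a,b,a$. Let $h$ be the colour-preserving automorphism taking $y_0$ to $y_2$, and let $H_i$ be the preimage of $\langle L_a,L_b\rangle$ in $G_{y_i}$. Lemmas \ref{circle} and \ref{linear} give linear growth. \hfill$\square$

\section{Groups whose cocycles have intermediate growth}

We now prove Theorem \ref{example}. Like the groups of Radu \cite{Ra}, our groups are defined by constraints relating the local actions at different vertices. Here the constraints occur at all scales, along paperfolding words, and the fast cocycle is an average of dragon curves \cite{DK}.

\subsection{Construction of the groups}

Let $p$ be a prime, and let $Q$ be a non-trivial subgroup of $\Fp^*$ such that
\begin{equation}\label{sumfree}
d+d'\notin\{0\}\cup Q\cup(-Q)\qquad\text{for all }d,d'\in Q .
\end{equation}
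In particular, $Q$ and $-Q$ are disjoint. Such pairs are provided by Lemma \ref{primes} below. Let $V=V_0\sqcup V_1$ be the bipartition of $\T_p$. For each vertex $x$, fix a bijection $\ell_x$ from its neighbours to $\Fp$. The \textbf{turn} of an arc $(y,x,z)$ at $x$ is $\ell_x(z)-\ell_x(y)$. The \textbf{word} $w$ of an arc is the sequence of its turns. The word $\bar w$ of the reverse arc is obtained by reversing $w$ and changing all signs. An arc is determined by its word together with its first edge, or its last edge.

Given $d_1,d_2,\ldots\in Q$, let $w_0$ be the empty word and set
$$
w_j=\bar w_{j-1}\,d_j\,w_{j-1},\qquad\text{so that}\qquad\bar w_j=\bar w_{j-1}\,(-d_j)\,w_{j-1}.
$$
A \textbf{strand of level $j$} is an arc of length $2^j$ which ends in $V_1$ and has word $w_j$, for some $d_1,\dots,d_j\in Q$. The letters of $w_j$ at odd multiples of $2^{i-1}$ are $\pm d_i$; we say that the corresponding vertices have \textbf{rank} $i$ in the strand. The letter at position $2^{i-1}$ is $-d_i$ for $i<j$, and $d_j$ for $i=j$. Hence a strand of level $j\geq1$ is determined, among strands of positive level, by its first $2^{j-1}+1$ edges. In particular, no strand of positive level is a proper initial part of another.

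Two vertices are \textbf{linked at level $j$} if they are the origins of two strands of level $j\geq0$ with the same word and the same end. They are \textbf{tied} if they are equivalent under the equivalence relation generated by all links. The set $V_0$ is a single class.

\begin{Lem}\label{rank}
Consider two strands of level $j$ with the same word, and with the same origin or the same end. For $1\leq i\leq j$, all their vertices of rank $i$ are tied.
\end{Lem}

\begin{proof}
Cut each strand into pieces of length $2^{i-1}$. Their words are alternately $\bar w_{i-1}$ and $w_{i-1}$. Suitably oriented, the pieces are thus strands with word $w_{i-1}$, whose origins are the vertices of rank $i$. Two consecutive such vertices are linked, including across the common endpoint.
\end{proof}

Let $\Sigma$ be the compact group of functions $s:V\to Q$ which are constant on classes. Let $G$ be the set of automorphisms $g$ preserving $V_0$ for which there is $s_g\in\Sigma$ such that, for all $x$, the map $g$ multiplies the turns at $x$ by $s_g(x)$. Given $s\in\Sigma$ and two edges $e,e'$, there is a unique $g\in G$ with $s_g=s$ and $ge=e'$, as one sees by working outwards from $e$.

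By Lemma \ref{rank}, each $g\in G$ maps vertices linked at level $j$ to vertices linked at level $j$. The number of vertices linked to $x$ at level $j$ is finite, and depends only on whether $x\in V_0$. So $g$ maps these vertices onto those linked to $gx$, and $g$ permutes the classes. The formulae $s_{gh}=(s_g\circ h)s_h$ and $s_{g^{-1}}=(s_g\circ g^{-1})^{-1}$ now show that $G$ is a group. It is closed and edge-transitive.

\begin{Lem}\label{tie}
Let $x\neq y$ be tied vertices of $V_1$. Then $[x,y]$ begins with a strand $[x,z]$ of some level $j\geq1$, and $d(z,y)>2^{j-1}$. Neither $[z,x]$ nor $[z,y]$ has a letter of $Q$ at any of the positions $1,2,4,\dots,2^{j-1}$.
\end{Lem}

\begin{proof}
For $u\in V_1$, let $S(u)$ be the union of the strands with origin $u$. It is a subtree, and the end of each such strand is a leaf. Take a shortest sequence $x=u_0,\dots,u_m=y$ in which $u_{l-1}$ and $u_l$ are linked, by strands with common end $z_l$. These two strands have different last edges. Moreover $z_l\neq z_{l+1}$, since otherwise the four strands would have the same word and $u_l$ could be omitted. So $z_l$ and $z_{l+1}$ are distinct leaves of $S(u_l)$. It follows that the concatenation of $[x,z_1],[z_1,z_2],\dots,[z_m,y]$ does not backtrack, and equals $[x,y]$.

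Let $z=z_1$, and let $w_j$ be the word of $[x,z]$. The assertion on $[z,x]$ holds because its word is $\bar w_j$. The arc $[z,y]$ begins with an arc of $S(u_1)$ from $z$ to $u_1$ or to another leaf. The tree $S(u_1)$ does not branch on $[u_1,z]$ after the midpoint. So our arc first goes back to this midpoint, reading $\bar w_{j-1}$. There it continues towards $u_1$, with turn $-d_j$, or along another strand from $u_1$, with turn $t-d_j$ for some $t\in Q\cup(-Q)$. By \eqref{sumfree}, this turn is not in $Q$.
\end{proof}

\subsection{The lower bound}

Let $\zeta=e^{2\pi\sqrt{-1}/p}$. For $\gamma\in\Fp$, set $\lambda=\frac1{|Q|}\sum_{u\in Q}|1-\zeta^{\gamma u}|^2$.

\begin{Prop}\label{lower}
There is an equivariant map $F$ with $\Lip(F)=1$ such that $\|F(x)-F(y)\|^2=\lambda^j$ for every strand $[x,y]$ of level $j$.
\end{Prop}

\begin{proof}
For $s\in\Sigma$, define $F_s:V\to\C$ by sending the ends of a fixed edge to $0$ and $1$, and by requiring that
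$$
F_s(z)-F_s(x)=\zeta^{\gamma s(x)t}\big(F_s(y)-F_s(x)\big)
$$
whenever $(y,x,z)$ has turn $t$. Let $F(x)\in L^2(\Sigma,\C)$ be the function $s\mapsto F_s(x)$. The number $|F_s(x)-F_s(y)|$ depends only on the sequence of turns of $[x,y]$, each multiplied by the value of $s$ at its vertex. So applying $g\in G$ to the arc amounts to replacing $s$ by $(s\circ g)s_g$. This substitution preserves the Haar probability measure of $\Sigma$, and $F$ is equivariant.

Let $[x,y]$ be a strand of level $j$, and let $s_i$ be the value of $s$ on its vertices of rank $i$. Its two halves, read from the midpoint, are strands with the same word. By Lemma \ref{rank}, their images under $F_s$ differ by the rotation $\zeta^{\gamma s_jd_j}$. By induction,
$$
|F_s(x)-F_s(y)|=\prod_{i=1}^j|1-\zeta^{\gamma s_id_i}| .
$$
For $2\leq i\leq j$, the vertex at position $2^{i-1}$ is the origin of a substrand of level $i-1$, which contains vertices of all smaller ranks. By Lemma \ref{tie}, it is tied to none of them, since no proper initial part of this substrand is a strand. So different ranks lie in different classes. The $s_i$ are therefore independent and uniform in $Q$, and integrating the square gives $\lambda^j$.
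\end{proof}

The next lemma uses the standard equidistribution argument for Gaussian periods (see \cite{DGL}).

\begin{Lem}\label{primes}
For every $\beta<1$, there are $p$, $Q$ and $\gamma$ satisfying \eqref{sumfree} and $\lambda\geq4^\beta$.
\end{Lem}

\begin{proof}
Fix a prime $l\geq5$ with $4(l-1)/l>4^\beta$. For a prime $p\equiv1\pmod l$, let $Q=\langle u\rangle$ have order $l$. If $A\in\Z[t]$ vanishes at no primitive complex $l$-th root of unity, its resultant with the $l$-th cyclotomic polynomial is non-zero. Hence $A(u)\neq0$ in $\Fp$ for all large $p$. This applies to $1+t^a$, and also to $1+t^a\pm t^b$, since $|z|=|1+z|=1$ forces $z$ to have order $3$. This gives \eqref{sumfree}.

It also applies to every non-zero $A$ of degree at most $l-2$. By Weyl's criterion, the points $\frac1p(\gamma,\gamma u,\dots,\gamma u^{l-2})$, for $\gamma\in\Fp$, equidistribute in $(\R/\Z)^{l-1}$ as $p\to\infty$. So we can make $l-1$ of the $l$ terms in $\lambda$ arbitrarily close to $4$.
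\end{proof}

With this choice, $\rho_G(2^j)\geq2^{j\beta}$, and therefore $\rho_G(n)\geq(n/2)^\beta$.

\subsection{The upper bound}

Let $\sigma$ be an arc. A vertex of $\sigma$ in $V_1$ is \textbf{free} if it is tied to no other vertex of $\sigma$. We show that arcs contain many free vertices or many long strands, and that each of these prevents linear growth.

\begin{Lem}\label{window}
For $J\geq1$, every subarc of $\sigma$ of length $2^{J+3}$ contains a free vertex of $\sigma$ or, up to reversal, a strand of level $J$.
\end{Lem}

\begin{proof}
If $x\in V_1$ lies on $\sigma$ and is not free, Lemma \ref{tie} gives a strand $[x,z]$ of some level $j$ inside $\sigma$. By the last assertion of that lemma, every strand with origin $z$ inside $\sigma$ has level greater than $j$. Start within distance $1$ of the middle of the subarc and iterate $x\mapsto z$. The levels increase strictly. So, after travelling less than $2^J$, we reach a free vertex or the origin of a strand of level at least $J$ inside $\sigma$. The first $2^J$ edges of such a strand have word $w_J$ or $\bar w_J$.
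\end{proof}

\begin{Lem}\label{strand}
Let $\eta=\cos(\pi/2p)<1$. If $F$ is equivariant with $\Lip(F)\leq1$ and $[x,y]$ is a strand of level $j$, then $\|F(x)-F(y)\|\leq(2\eta)^j$.
\end{Lem}

\begin{proof}
Let $j\geq1$ and let $z$ be the midpoint. Since $[z,x]$ and $[z,y]$ have the same word, some $g\in G$ with $s_g=1$ fixes $z$ and maps $x$ to $y$. It has order $p$, so the operator $\pi(g)-1$ has norm at most $\max_k|\zeta^k-1|=2\eta$. As $F(y)-F(x)=(\pi(g)-1)(F(x)-F(z))$, we conclude by induction.
\end{proof}

\noindent\textbf{End of the proof of Theorem \ref{example}.} The function $\rho=\rho_G$ is subadditive, so $\rho(n)/n$ converges to its infimum $c$. Suppose that $c>0$. For $\varepsilon>0$, choose $C_\varepsilon$ such that $\rho(m)\leq(c+\varepsilon)m+C_\varepsilon$ for all $m$. For arbitrarily large $n$, there are an arc $\sigma=(x_0,\dots,x_n)$ and an equivariant map $F$ with $\Lip(F)\leq1$ and $\|F(x_n)-F(x_0)\|\geq cn-1$. Let $v$ be the unit vector in the direction of $F(x_n)-F(x_0)$, and set $f(x)=\langle F(x),v\rangle$. The error terms below refer to $n\to\infty$, all other parameters being fixed.

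\medskip\noindent\textbf{Step 1.} \emph{The vector $v$ is almost invariant.} This is the alignment argument used by Thom \cite{Th}. Fix $0<\delta<1/2$ and let $m=\lceil\delta n\rceil$. We have
$$
f(x_m)-f(x_0)\geq cn-1-\rho(n-m)=cm-o(n),\qquad\|F(x_m)-F(x_0)\|\leq cm+o(n).
$$
So $v$ is within $o(1)$ of $(F(x_m)-F(x_0))/(cm)$. Hence $\|\pi(g)v-v\|=o(1)$, uniformly for $g$ fixing $[x_0,x_m]$. The same holds for $g$ fixing $[x_{n-m},x_n]$.

\medskip\noindent\textbf{Step 2.} \emph{The arc $\sigma$ has $o(n)$ free vertices.} Let $x_k$ be free, with $m\leq k\leq n-m$. Let $s\in\Sigma$ be equal to some $u\neq1$ on the class of $x_k$, and to $1$ elsewhere. Take $h,h'\in G$ with $s_h=s_{h'}=s$, fixing the edges $[x_{k-1},x_k]$ and $[x_k,x_{k+1}]$ respectively. As $x_k$ is free, $h$ fixes $[x_0,x_k]$ and $h'$ fixes $[x_k,x_n]$. On the neighbours of $x_k$, identified with $\Fp$, they act as homotheties of ratio $u$ with different centres. So $hh'^{-1}$ acts there as a non-trivial translation, and one of its first $p$ powers, say $g_k$, maps $x_{k+1}$ to $x_{k-1}$. By Step 1, uniformly in $k$ and $y$,
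\begin{equation}\label{almost}
|f(g_ky)-f(y)|=|\langle F(y)-F(x_k),\pi(g_k)^{-1}v-v\rangle|\leq o(1)\,d(y,x_k).
\end{equation}

Fix $M$ and cut $[x_m,x_{n-m}]$ into windows of length $M$ and a shorter remainder. Suppose that a window $[x_i,x_{i+M}]$ has $t$ free vertices in its interior. No two of them are adjacent. Treat them from last to first: at $x_k$, replace the part of the path after $x_k$ by its image under $g_k$, and erase the backtracking $(x_{k-1},x_k,x_{k-1})$. We obtain a path of length $M-2t$ from $x_i$. By \eqref{almost}, the value of $f$ at its end is $f(x_{i+M})+o(1)$. Therefore
$$
f(x_{i+M})-f(x_i)\leq(c+\varepsilon)(M-2t)+C_\varepsilon+o(1).
$$
Let $N$ be the total number of free vertices interior to windows. Summing, and using $\Lip(f)\leq1$ on the rest of $\sigma$, we get
$$
2cN\leq(\varepsilon+C_\varepsilon/M+2\delta)\,n+o(n).
$$
At most $(2\delta+1/M)n+o(n)$ vertices are not interior to a window. Taking $\varepsilon$ and $\delta$ small, and then $M$ large, proves the assertion.

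\medskip\noindent\textbf{Step 3.} \emph{Conclusion.} Fix $J$ and cut $\sigma$ into windows of length $8\cdot2^J$ and a shorter remainder. By Step 2 and Lemma \ref{window}, all but $o(n)$ of the windows contain a strand of level $J$, up to reversal. By Lemma \ref{strand}, the increment of $f$ over such a window is at most $(2\eta)^J+7\cdot2^J(c+\varepsilon)+2C_\varepsilon$. Summing and letting $n\to\infty$ gives
$$
8c\leq\eta^J+7(c+\varepsilon)+2^{1-J}C_\varepsilon .
$$
Letting $J\to\infty$ and then $\varepsilon\to0$, we find $8c\leq7c$, a contradiction.

Thus $\rho_G(n)=o(n)$. By Lemma \ref{linear}, no open subgroup of $G$ maps onto $\Z$, and the assertion on cyclic subgroups follows from Theorem \ref{main}.(i). \hfill$\square$

\end{document}
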